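# Self-injective artin algebras without loops in the component quiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the representation-infinite self-injective artin algebras all of whose Auslander–Reiten components are generalized standard. More generally, we classify those in which $\operatorname{rad}^\infty(X,X)=0$ for every indecomposable module $X$. For every $n\ge1$ we then determine when the component quiver has no cycle of length at most $n$, and when the module category has no infinite cycle of length at most $n$. Karpicz treated the component quiver for $n=2$.

## 1. Introduction

Throughout, $A$ is a basic connected self-injective artin algebra of infinite representation type, with Auslander–Reiten quiver $\Gamma_A$.

The *component quiver* $\Sigma_A$ has the components of $\Gamma_A$ as vertices, with an arrow $\Gamma\to\Gamma'$ when $\operatorname{rad}^\infty(\Gamma,\Gamma')\ne0$. A component is *generalized standard* if it carries no loop. An *infinite cycle of length $m$* is a sequence $X_0\to\dots\to X_m=X_0$ of nonzero non-isomorphisms between indecomposable modules, at least one of which lies in $\operatorname{rad}^\infty$. An algebra is *loop-finite* if it has no infinite cycle of length one, that is, if $\operatorname{rad}^\infty(X,X)=0$ for every indecomposable $X$.

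The repetitive category $\widehat B$ of an algebra $B$ has objects $e_{m,i}$, where $i$ is a vertex of $B$ and $m\in\mathbb Z$ is the *level*. Its Nakayama automorphism $\nu$ sends $e_{m,i}$ to $e_{m+1,i}$. An automorphism is *positive* if it lowers no level, *rigid* if it preserves all levels, and *strictly positive* if it is positive but not rigid. We call $B$ *Euclidean* if $B=\operatorname{End}_H(T)$, where $H$ is tame hereditary and $T$ is a tilting module without preinjective summands.

### Previous results

- Karpicz [K] classified the algebras $A$ for which $\Sigma_A$ has neither loops nor 2-cycles. They have the form $\widehat B/(\varphi\nu^2)$. His proof rests on the theorem of Karpicz, Skowroński and Yamagata [KSY] on families of quasi-tubes whose modules lie on no infinite cycle of length two.
- Skowroński and Yamagata [SY1, SY2] treated self-injective algebras having a *nonperiodic* generalized standard component.
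- Jaworska-Pastuszak and Skowroński [JS] classified the self-injective algebras with no short cycles of modules. These are representation-finite.
- Jaworska-Pastuszak, Kwiecień and Skowroński [JKS] treated generalized standard families of quasi-tubes that are maximally saturated by simple and projective modules, over algebraically closed fields.

To my knowledge, no classification has been proved under the sole assumption that $\Sigma_A$ has no loops, or under the weaker assumption of loop-finiteness.

### The new result

**Main Theorem.** *Let $n\ge1$. Consider the orbit algebras $\widehat B/(\varphi\nu^n)$ of the following kinds.*

- **(a)** *$B$ is Euclidean or tubular, and $\varphi$ is strictly positive.*
- **(b)** *$B$ is tubular, and $\varphi$ is rigid and fixes no object.*
- **(c)** *$B$ is hereditary, its quiver is a trivially valued, alternately oriented cycle with at least four vertices, and $\varphi$ is rigid and fixes no object.*

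*Then:*

**(I)** *$\Sigma_A$ has no oriented cycle of length at most $n$ if and only if $A$ is isomorphic to an algebra of kind (a) or (b).*

**(II)** *$\operatorname{mod}A$ has no infinite cycle of length at most $n$ if and only if $A$ is isomorphic to an algebra of kind (a), (b) or (c).*

The main advance is the case $n=1$. Part (I) then classifies the algebras all of whose components are generalized standard, and part (II) classifies the loop-finite ones. Algebras of kind (c) have radical cube zero, so the two conditions are equivalent whenever $(\operatorname{rad}A)^3\ne0$. For $n=2$, part (I) is Karpicz's theorem with an enlarged exceptional case (see Section 7).

The outline follows [KSY, K]: find a tame concealed quotient, enlarge it to an almost concealed canonical quotient $B$, and apply a criterion of Skowroński and Yamagata. Those papers use the absence of short cycles to carry this out. Sections 3–5 do it under loop-finiteness alone.

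## 2. Conventions and quoted results

Modules are finitely generated right modules, $|X|$ denotes length over the base ring, and $D$ is the standard duality. "Almost all" means all but finitely many, up to isomorphism. A map is *stably zero* if it factors through a projective module. A *quasi-tube* is a component whose stable part is a stable tube.

We use two groups of elementary facts freely.

First, $\operatorname{rad}^\infty(X,Y)=\operatorname{rad}^m(X,Y)$ for large $m$. Hence a map in $\operatorname{rad}^\infty(X,Y)$ factors through the left almost split map $X\to E$ by a map in $\operatorname{rad}^\infty(E,Y)$, and dually. Maps between different components lie in $\operatorname{rad}^\infty$. For a quotient $\Lambda$ of $A$ we have $\operatorname{rad}_\Lambda^\infty\subseteq\operatorname{rad}_A^\infty$, so loop-finiteness passes to quotients.

Second, let $Y$ be an $A$-module without projective summands. A stably zero map $Z\to Y$ kills $\operatorname{soc}Z$. Thus nonzero monomorphisms into $Y$ are stably nonzero. Dually, so are nonzero epimorphisms from $Y$.

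We quote the following results.

**(Q1)** An infinite component of the stable Auslander–Reiten quiver of $A$ that contains an oriented cycle is a stable tube [HPR, Z, L]. Over any artin algebra, a component with an oriented cycle and no injective module is a ray tube [L], and a generalized standard component has only finitely many nonperiodic $\tau$-orbits [S1].

**(Q2)** A connected representation-infinite artin algebra is concealed if almost all its indecomposable modules have both projective and injective dimension at most one [S2].

**(Q3)** The regular modules over a tame concealed algebra form infinitely many pairwise orthogonal, generalized standard stable tubes, almost all of rank one. A map from a preprojective to a preinjective module factors through the additive closure of any given tube [DR, R, LP]. Consequently every tube is faithful, generates the preinjectives and cogenerates the preprojectives.

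**(Q4)** A sincere generalized standard family $\mathcal R$ of components is *separating* if the remaining indecomposables split into classes $\mathcal P,\mathcal Q$ such that
$$\operatorname{Hom}(\mathcal Q,\mathcal P)=\operatorname{Hom}(\mathcal Q,\mathcal R)=\operatorname{Hom}(\mathcal R,\mathcal P)=0$$
and all maps from $\mathcal P$ to $\mathcal Q$ factor through $\operatorname{add}\mathcal R$. An algebra $B$ with a separating family of ray tubes is almost concealed canonical ([LP, LS]; see [JMS, KSY] for the artin setting). It has an acyclic quiver and global dimension at most two, and it is of one of three types.

- In the wild case, $B$ has a wild concealed quotient.
- In the Euclidean case, $B=\operatorname{End}_H(T)$ as above. The separating family consists of the modules $\operatorname{Hom}_H(T,X)$ with $X\in\operatorname{Gen}T$ indecomposable regular.
- In the tubular case, $B$ has separating families $\mathcal T^q$ of faithful stable tubes, for $q\in\mathbb Q_{>0}$, with $\operatorname{Hom}(\mathcal T^q,\mathcal T^{q'})=0$ for $q>q'$. Their modules $Y$ satisfy $\operatorname{pd}Y\le1$ and $\operatorname{Hom}(Y,B)=0$. Different families span different hyperplanes in $K_0(B)\otimes\mathbb Q$.

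A Euclidean or tubular algebra is a branch extension of the tame concealed algebra supporting its preprojective component. Its weights $p_i\ge2$ are the numbers of rays in the nonhomogeneous ray tubes of this extension. They satisfy $\sum(1-1/p_i)\le2$, strictly in the Euclidean case. The Coxeter polynomial is $(t-1)^2\prod_i\frac{t^{p_i}-1}{t-1}$, and the Coxeter transformation has finite order exactly in the tubular case [R, LP, Ku].

**(Q5)** Let $B=A/I$ have an acyclic quiver. From a decomposition of $1_A$ into primitive idempotents $e_i$, let $e$ be the sum of those not in $I$. Suppose that
$$r(I):=\{a\in A:Ia=0\}=eI,$$
and that $\operatorname{top}e_iA\not\cong\operatorname{soc}e_iA$ for each summand $e_i$ of $e$. Then $A\cong\widehat B/(\psi\nu)$ with $\psi$ positive ([SY1, Theorem 4.1], [SY2, Proposition 3.2]; see also [JS, Section 2]).

The facts we need about $\operatorname{mod}\widehat B$ are recalled in Section 6.

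## 3. Quasi-tubes and tame concealed quotients

Let $\Gamma$ be a quasi-tube of rank $r$. Label its nonprojective modules $[a,b]$, for $a\le b$, so that $\tau[a,b]=[a-1,b-1]$ and $[a+r,b+r]\cong[a,b]$. Call $b-a+1$ the *height*, and put $[a,a-1]=0$.

By knitting in both directions from a zigzag section, choose maps $u:[a,b]\to[a,b+1]$ and $p:[a,b]\to[a+1,b]$ that give Auslander–Reiten triangles
$$[a,b]\xrightarrow{\binom up}[a,b+1]\oplus[a+1,b]\xrightarrow{(p,\,-u)}[a+1,b+1]\longrightarrow$$
in the stable category. The choices need not be periodic.

**Lemma 3.1.**

1. *Each $h\in\operatorname{rad}^\infty([a,b],Z)$ is stably equal to $h'u$ with $h'\in\operatorname{rad}^\infty$. Dually, each $h\in\operatorname{rad}^\infty(Z,[a,b])$ is stably equal to $ph'$ with $h'\in\operatorname{rad}^\infty$.*
2. *Let $a\le c\le b$. A map $Y\to[a,b]$ whose composite with $p^{c-a}$ is stably zero factors stably through $u^{b-c+1}:[a,c-1]\to[a,b]$.*
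3. *If $\Gamma$ is generalized standard, then $u$ is a monomorphism and $p$ is an epimorphism in the stable category of $\operatorname{add}\Gamma$. Moreover $\operatorname{Hom}(X,Y)\ne0$ whenever $X,Y\in\Gamma$ have height at least $r$.*
4. *If $K$ is indecomposable and neither $K$ nor $\Omega^{-1}K$ lies in $\Gamma$, then $|\underline{\operatorname{Hom}}(K,[a,b])|=\sum_{c=a}^b|\underline{\operatorname{Hom}}(K,[c,c])|$.*

*Proof.* We work in the stable category.

(1) Write $h=h_1u+h_2p$ with $h_1,h_2\in\operatorname{rad}^\infty$. Induction on the height gives $h_2=h_3u$ with $h_3\in\operatorname{rad}^\infty$. So $h=(h_1+h_3p)u$.

(2) Each mesh is a weak pullback, and weak pullbacks can be pasted. Apply this to the rectangle with corners $[a,c-1]$, $[a,b]$, $0$ and $[c,b]$.

(3) If $uh=0$, the weak pullback property gives $h=ph'$ with $uh'=0$. Iterating, $h$ is represented by a map in $\operatorname{rad}^m$ for every $m$, so $h=0$. The claim for $p$ is dual. Modules of height at least $r$ can be written $X=[a,b]$ and $Y=[c,d]$ with $a\le c\le b\le d$. The composite $X\to[c,b]\to Y$ is then nonzero.

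(4) The hypotheses imply that $\underline{\operatorname{Hom}}(K,-)$ turns every mesh into a short exact sequence. ∎

The next result extends [S1, Corollary 5.3] from stable tubes to quasi-tubes.

**Proposition 3.2.** *If $A$ is loop-finite, every quasi-tube $\Gamma$ of $\Gamma_A$ is generalized standard.*

*Proof.* Suppose that a map in $\operatorname{rad}^\infty([a,b],[c,d])$ is stably nonzero. Lemma 3.1(1) gives, for large $s$, a nonzero map in $\operatorname{rad}^\infty([a,d+sr],[a-sr,d])$. These two modules are isomorphic, a contradiction. Thus all maps in $\operatorname{rad}^\infty(\Gamma,\Gamma)$ are stably zero.

Now suppose that $\operatorname{rad}^\infty(\Gamma,Y)\ne0$ for some $Y\in\Gamma$. Replacing a projective $Y$ by its radical, assume $Y=[c,d]$. Let $Z\subseteq Y$ be the sum of the images of all maps in $\operatorname{rad}^\infty(\Gamma,Y)$. Choose $h\in\operatorname{rad}^\infty(X,Y)$ with image $Z$ and $X\in\operatorname{add}\Gamma$. Replacing projective summands by their socle factors, assume that $X$ has no projective summand.

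For every $m$, we can write $h=h_mw_m$ with $w_m\in\operatorname{rad}^m(X,X_m)$, $X_m\in\operatorname{add}\Gamma$ and $h_m\in\operatorname{rad}^\infty$. Since $\operatorname{im}h_m\subseteq Z$, the epimorphism $X\to Z$ itself lies in $\operatorname{rad}^\infty$.

Let $Z'$ be an indecomposable summand of $Z$. Some component $[a,b]\to Z'$ of the epimorphism $X\to Z'$ is stably nonzero. By the first paragraph $Z'\notin\Gamma$, so the inclusion $Z'\to Y$ also lies in $\operatorname{rad}^\infty$.

For large $s$, Lemma 3.1(1) gives a nonzero map $[a,d+sr]\to Z'$ and a map $j:Z'\to[a-sr,d]$ that stably lifts the inclusion. Stably zero maps to $Y$ kill $\operatorname{soc}Z'$, so $j$ is injective. The composite is a nonzero endomorphism in $\operatorname{rad}^\infty$, a contradiction. ∎

**Lemma 3.3.** *Let $A$ be loop-finite and let $\mathcal T$ be a stable tube of a quotient $\Lambda$ of $A$. Then $\mathcal T$ lies in a quasi-tube $\Gamma$ of $\Gamma_A$. If $\Gamma$ contains no projective module, then $\Gamma=\mathcal T$. Stable tubes with $\operatorname{Hom}(\mathcal T,\mathcal T')=0$ lie in different quasi-tubes.*

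*Proof.* In a stable tube, irreducible maps towards the mouth are surjective and those away from it are injective. So every arrow of $\mathcal T$ occurs in a nonzero endomorphism $X\twoheadrightarrow X'\hookrightarrow X$ of some $X\in\mathcal T$. None of the corresponding maps can lie in $\operatorname{rad}_A^\infty$.

Hence $\mathcal T$ lies in one component $\Gamma$, which contains an oriented cycle. A path through a projective $P$ can be diverted through a summand of $\operatorname{rad}P/\operatorname{soc}P$. By (Q1), $\Gamma$ is a quasi-tube.

If $\Gamma$ has no projective module, each of its modules is a subquotient of every sufficiently high module of $\Gamma$, hence of a module in $\mathcal T$. Thus $\Gamma$ consists of $\Lambda$-modules and is a component of $\Gamma_\Lambda$. The last assertion follows from Proposition 3.2 and Lemma 3.1(3). ∎

**Lemma 3.4.** *A wild concealed algebra is not loop-finite.*

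*Proof.* It has a regular component $\mathbb ZA_\infty$, which we label as above. By (Q1), some $\operatorname{rad}^\infty([a,b],[c,d])$ is nonzero. Nonvanishing persists when $b$ increases or $c$ decreases, by the proof of Lemma 3.1(1) applied to almost split sequences. It persists when $a$ decreases or $d$ increases, because $p$ is surjective and $u$ is injective. Hence $\operatorname{rad}^\infty(X,X)\neq0$ for $X=[\min(a,c),\max(b,d)]$. ∎

The following reduction goes back to Skowroński [S2]. We include a derivation from (Q2).

**Proposition 3.5.** *Every loop-finite representation-infinite artin algebra has a tame concealed quotient.*

*Proof.* Choose a representation-infinite quotient $C$ whose proper quotients are all representation-finite. It is connected. Each proper quotient has finitely many ideals, since ideals are intersections of annihilators of indecomposable modules.

Let $\mathcal S$ be the full subquiver of $\Gamma_C$ on the modules $X$ with $\operatorname{rad}^\infty(X,C)\ne0$. No such $X$ is faithful, since an embedding $C\to X^m$ would contradict loop-finiteness. Suppose that $\mathcal S$ is nonempty. Repeated factorization through left almost split maps gives arbitrarily long paths in $\mathcal S$ with nonzero composite, starting at any given vertex. By the Harada–Sai lemma, each connected component of $\mathcal S$ is infinite.

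Each minimal ideal annihilates only finitely many indecomposables, so $C$ has infinitely many minimal ideals. Fix one, $J_0$. Since $C/J_0$ has finitely many ideals, infinitely many minimal ideals lie in a single ideal $J=J_0\oplus J_1$ with $J_1$ minimal. Every minimal ideal $J'$ lies in $J$, since otherwise $J$ would embed in $C/J'$. Thus any two distinct minimal ideals have sum $J$.

Delete from $\mathcal S$ the finitely many modules killed by $J$. By local finiteness, an infinite connected subquiver remains. Each of its modules is killed by exactly one minimal ideal. Adjacent modules are killed by the same one, because irreducible maps are injective or surjective. This gives a representation-infinite proper quotient, a contradiction.

Therefore $\operatorname{rad}^m(C,C)=0$ for some $m$, and hence $\operatorname{rad}^m(-,C)=0$. So $\operatorname{Hom}(X,C)=0$ for almost all indecomposable $X$. Dually, $\operatorname{Hom}(DC,X)=0$ for almost all $X$. Almost all indecomposables thus have injective and projective dimension at most one. By (Q2) and Lemma 3.4, $C$ is tame concealed. ∎

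## 4. Construction of the quotient $B$

In this section and the next, $A$ is loop-finite. Fix a tame concealed quotient $C=A/I_C$ with tubes $\mathcal T_x$. By Section 3, these lie in pairwise distinct generalized standard quasi-tubes $\Gamma_x$, and $\Gamma_x=\mathcal T_x$ for almost all $x$.

Choose $x_0$ such that $\Gamma_{x_0}=\mathcal T_{x_0}$ has rank one, and let $M$ be its mouth module. Then $M$ is sincere over $C$ and $\tau_AM\cong M$. Put
$$\mathcal W=\{Z\in\operatorname{mod}A:\operatorname{Hom}(M,Z)=0=\operatorname{Hom}(Z,M)\}.$$
For a minimal projective presentation $P_1\to P_0$ of $M$, the map $\operatorname{Hom}(P_0,Z)\to\operatorname{Hom}(P_1,Z)$ has kernel $\operatorname{Hom}(M,Z)$ and cokernel $D\operatorname{Hom}(Z,\tau_AM)$. So $\mathcal W$ consists of the modules for which this map is bijective. It is therefore closed under kernels, cokernels, extensions and summands.

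**Lemma 4.1.** *Let $x\ne x_0$. Then $\Gamma_x\subseteq\mathcal W$, and the $C$-modules in $\Gamma_x$ are exactly those in $\mathcal T_x$.*

*Proof.* Let $M\to X$ be nonzero, with $X\in\Gamma_x$, and let $X_C$ be the largest $C$-submodule of $X$. For every $m$, the map factors through a sum of composites of $m$ irreducible maps in $\mathcal T_{x_0}$. Hence $M\to X_C$ lies in $\operatorname{rad}_C^\infty$, and $X_C$ has a preinjective summand.

That summand is generated by $\mathcal T_x$, so $\operatorname{rad}_A^\infty(\mathcal T_x,X)\ne0$. This is impossible, as $\Gamma_x$ is generalized standard. Dually, $\operatorname{Hom}(X,M)=0$. Finally, $C$-modules in $\mathcal W$ are regular by (Q3), and the other tubes of $C$ lie in other quasi-tubes. ∎

**Lemma 4.2.** *Let $x\ne x_0$ and let $K\in\mathcal W$ be indecomposable. If $\underline{\operatorname{Hom}}(K,\Gamma_x)\ne0$, then $K$ or $\Omega^{-1}K$ lies in $\Gamma_x$. If $\underline{\operatorname{Hom}}(\Gamma_x,K)\ne0$, then $K$ or $\Omega K$ lies in $\Gamma_x$.*

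*Proof.* If the first assertion fails, Lemma 3.1(4) shows that $|\underline{\operatorname{Hom}}(K,V)|$ tends to infinity with the height of $V\in\Gamma_x$. However, $K/KI_C$ has no preprojective summand, since $\operatorname{Hom}(K,M)=0$. Therefore $\operatorname{Hom}_A(K,V)=\operatorname{Hom}_C(K/KI_C,V)$ has bounded length for $V\in\mathcal T_x$, a contradiction. The second assertion is dual. ∎

Let $\Pi_x$ be the sum of the projective modules in $\Gamma_x$, and define
$$\mathcal R_x=\{X\in\Gamma_x:\operatorname{Hom}(X,\Pi_x)=0\},\qquad I_x=\operatorname{ann}\mathcal R_x,\qquad B_x=A/I_x.$$
Since $\operatorname{Hom}(M,\Pi_x)=0$ and $M$ is sincere, $\mathcal T_x\subseteq\mathcal R_x$. Thus $C$ is a quotient of $B_x$. As $\Pi_x$ is injective, $\operatorname{Hom}(-,\Pi_x)$ vanishes on all $B_x$-modules. If $\Pi_x=0$, then $\mathcal R_x=\mathcal T_x$ and $B_x=C$.

In the next two lemmas we fix $x$ and write $\Gamma,\mathcal T,\mathcal R,\Pi$.

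**Lemma 4.3.**

1. *Every map from $\Gamma$ to an indecomposable module outside $\Gamma$ factors through $\operatorname{add}\mathcal R$.*
2. *If $K\subseteq Y\in\operatorname{add}\Gamma$, $K\in\mathcal W$ and $\operatorname{Hom}(K,\Pi)=0$, and if $x\ne x_0$, then $K\in\operatorname{add}\mathcal R$.*
3. *$\mathcal R$ is a generalized standard ray tube of $\Gamma_{B_x}$.*

*Proof.* (1) For $X\in\operatorname{add}\Gamma$, let $X^+$ be its largest quotient with $\operatorname{Hom}(X^+,\Pi)=0$. Choose $m$ with $\operatorname{rad}^m(X,\Pi)=0$. Since $\Pi$ is injective, every map in $\operatorname{rad}^m(X,-)$ factors through $X^+$.

Suppose that $X^+$ has an indecomposable summand $Z\notin\Gamma$. Then $X\to Z$ lies in $\operatorname{rad}\cdot\operatorname{rad}^m$, so the split epimorphism $X^+\to Z$ is radical. This is absurd. Hence $X^+\in\operatorname{add}\mathcal R$, which proves (1).

(2) We may assume that $K$ is indecomposable. It embeds in the nonprojective part of $Y$, so Lemma 4.2 applies. Suppose that $\Omega^{-1}K\in\Gamma$, and take the injective hull sequence
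$$0\to K\to Q\to\Omega^{-1}K\to0.$$
No summand of $Q$ lies in $\Gamma$, since $\operatorname{Hom}(K,\Pi)=0$. Extend $K\to Q$ to $Y\to Q$. The composite $Y\to Q\to\Omega^{-1}K$ lies in $\operatorname{rad}^\infty$, so it vanishes. Thus $K$ is a summand of $Y$. In either case of Lemma 4.2, therefore, $K\in\Gamma$.

(3) We may assume that $\Pi\ne0$. Let $X\in\mathcal R$, and let $X\to E$ be minimal left almost split in $\operatorname{mod}A$. Then $X\to E^+$ is left almost split in $\operatorname{mod}B_x$. It is injective, because the injective hull of $X$ has no summand in $\Gamma$ and so factors through it. Thus $X$ is not $B_x$-injective.

Let $F\to X$ be minimal right almost split in $\operatorname{mod}A$, and let $F'$ be the intersection of the kernels of all maps $F\to\Pi$. This is the kernel of a map $F\to\Pi^s$, so $F'\in\mathcal W$. Also $\operatorname{Hom}(F',\Pi)=0$. By (2), $F'\in\operatorname{add}\mathcal R$. Every map from a $B_x$-module to $F$ lands in $F'$, so $F'\to X$ is right almost split in $\operatorname{mod}B_x$.

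Hence $\mathcal R$ is a union of components of $\Gamma_{B_x}$ without injective modules. These components are infinite. Since $\operatorname{rad}^\infty(\mathcal R,\mathcal R)=0$, Lemma 3.1(3) shows that there is only one. It contains an oriented cycle, as in Lemma 3.3. By (Q1), it is a ray tube. ∎

**Lemma 4.4.** *Let $\Lambda$ be a quotient of $A$ such that $\mathcal R$ is a component of $\Gamma_\Lambda$. Let $X\in\mathcal R$, and let $Y\notin\mathcal R$ be an indecomposable $\Lambda$-module.*

1. *Every map $Y\to X$ factors through $\operatorname{add}\mathcal T$.*
2. *If $\operatorname{Hom}(Y,X)\ne0$, then the $C$-module $Y/YI_C$ has a preprojective summand.*

*Proof.* (1) We may assume that $\Pi\ne0$. Let $r$ be the rank of $\Gamma$. Choose $m$ such that $\operatorname{rad}_A^m(L,X)=0$ for all $L\in\Gamma$ of height less than $r$.

By repeated use of right almost split maps and the Harada–Sai lemma, every map $Y\to X$ factors through a sum of modules in $\mathcal R$ of height at least $m+r$. It therefore suffices to factor a map $h:U\to X$, where $U=[a,b]\in\mathcal R$ has such a height.

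Choose $V\in\mathcal T$ at least as high as $U$ in $\Gamma$. Write $V=[c,d]$ with $a\le c<a+r$, so that $c\le b\le d$. Put
$$w=u^{d-b}p^{c-a}:U\to V,\qquad K=\ker w.$$
Then $K\in\mathcal W$ and $\operatorname{Hom}(K,\Pi)=0$, so $K\in\operatorname{add}\mathcal R$ by Lemma 4.3(2). By Lemma 3.1(3) and (2), the inclusion $K\to U$ factors stably through $u^{b-c+1}:[a,c-1]\to U$. Since $b-c+1\ge m$ and $c-a<r$, the restriction $h|_K$ is stably zero.

A stably zero map between modules in $\operatorname{add}\Gamma$ factors through $\operatorname{add}\Pi$, because $\Gamma$ is generalized standard. Hence $h|_K=0$, and $h$ factors through the $C$-module $\operatorname{im}w$. Every indecomposable summand $Z$ of this image gives a nonzero composite $U\to Z\to V$, so $Z\in\Gamma$. By Lemma 4.1, $Z\in\mathcal T$.

(2) Put $\overline Y=Y/YI_C$. By (1), $\operatorname{Hom}(\overline Y,\mathcal T)\ne0$. If $\overline Y$ has no preprojective summand, it has a summand $V\in\mathcal T$. The projection $Y\to V$ factors through the minimal right almost split map $F\to V$ in $\operatorname{mod}\Lambda$. By (1), the map $Y\to F$ factors through $\overline Y$. Then $F\to V$ splits, a contradiction. ∎

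**Proposition 4.5.** *Let $I=\bigcap_xI_x$ and $B=A/I$. The $\mathcal R_x$ form a separating family of ray tubes of $\Gamma_B$, and $\operatorname{Hom}_B(DB,B)=0$. The algebra $B$ is Euclidean or tubular.*

*Proof.* Fix a decomposition of $1_A$ into primitive idempotents $e_i$. Let $\varepsilon$ be the sum of those outside $I_C$, and let $g_x$ be the sum of those with $e_iB_x\in\mathcal R_x$.

*Step 1: the projective $B_x$-modules.* If $e_iB_x\notin\mathcal R_x$, it embeds in a module of $\operatorname{add}\mathcal R_x$, by faithfulness. Lemma 4.4(1) shows that it is a $C$-module, so $e_iB_x=e_iC$. If $e_iB_x\in\mathcal R_x$, then $x\ne x_0$ and $\operatorname{Hom}(e_iB_x,M)=0$, so $e_i\in I_C$. Thus, as right modules,
$$B_x=C\oplus G_x,\qquad C=\varepsilon B_x,\qquad G_x=g_xB_x\in\operatorname{add}\mathcal R_x.$$
The submodule $G_x\varepsilon$ is the trace of $C$ in $G_x$. It is generated by $\mathcal T_x$, by Lemma 4.4(1). It has no preinjective summand, since $\operatorname{Hom}(M,G_x)=0$. Hence
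$$G_x\varepsilon\in\operatorname{add}\mathcal T_x.\tag{4.1}$$

*Step 2: the $g_x$ are pairwise orthogonal.* Suppose that $e_i$ occurs in both $g_x$ and $g_y$, with $x\ne y$. The simple module $S=\operatorname{top}e_iA$ is not a composition factor of $M$, so it lies in $\mathcal W$. It is a quotient of nonprojective modules in both $\Gamma_x$ and $\Gamma_y$.

By Lemma 4.2, after possibly interchanging $x$ and $y$, we have $S\in\Gamma_x$ and $\Omega S\in\Gamma_y$. Then $\Omega V\in\Gamma_y\subseteq\mathcal W$ for every $V\in\mathcal T_x$. So the projective cover of $V$ lies in $\mathcal W$. But it has a nonzero map to the sincere $C$-module $M$, a contradiction.

It follows that $e_iI=e_iI_C$ for $e_i$ in $\varepsilon$, and $e_iI=e_iI_x$ for $e_i$ in $g_x$. All other $e_i$ lie in $I$. Thus $B=C\oplus\bigoplus_xG_x$ as a right module.

*Step 3: $\mathcal R_x$ is a component of $\Gamma_B$.* Put $g'=\sum_{y\ne x}g_y$. Then $B_x=B/Bg'B=(1-g')B$. Let $X\in\mathcal R_x$ be nonprojective over $B_x$. Its minimal projective presentation $P_1\to P_0$ over $B_x$ is also one over $B$.

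All maps $P_j\to g'B$ land in $N=\bigoplus_{y\ne x}G_y\varepsilon$. Taking the cokernel of $\operatorname{Hom}(P_0,-)\to\operatorname{Hom}(P_1,-)$ at $g'B$ and at $N$, and dualizing, gives
$$\operatorname{Hom}_B(g'B,\tau_BX)\cong\operatorname{Hom}_{B_x}(N,\tau_{B_x}X).$$
The right side vanishes, by (4.1) and Lemma 4.4(2). So the almost split sequence of $B$ ending in $X$ consists of $B_x$-modules, and it is the almost split sequence of $B_x$. Projective modules in $\mathcal R_x$ remain projective over $B$, and $\mathcal R_x$ has no injective module. This proves the claim.

*Step 4: separation.* Let $\mathcal P$ consist of the indecomposable preprojective $C$-modules. Let $\mathcal Q$ consist of the indecomposable $B$-modules outside $\mathcal P\cup\bigcup_x\mathcal R_x$.

For an indecomposable $B$-module $Y$, decompose its $C$-submodule $Y\varepsilon$ as $Y_1\oplus Y_2$, where $Y_1$ is preprojective and $Y_2$ has no preprojective summand. By (4.1), $Y(1-\varepsilon)B\varepsilon\subseteq Y_2$. So $Y_1$ is a summand of $Y$.

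Consequently, if $Y\notin\mathcal P$, neither $Y\varepsilon$ nor its quotient $Y/YI_C$ has a preprojective summand. Then $\operatorname{Hom}(Y,\mathcal P)=0$. By Lemma 4.4(2), also $\operatorname{Hom}(Y,\mathcal R_x)=0$ unless $Y\in\mathcal R_x$. A map from $\mathcal P$ to such a $Y$ lands in $Y\varepsilon$, so it factors through a regular $C$-module by (Q3).

The family $(\mathcal R_x)$ is faithful over $B$, so it is separating. The indecomposable injective $B$-modules lie in $\mathcal Q$ and the projective ones do not, giving $\operatorname{Hom}_B(DB,B)=0$. The last assertion follows from (Q4) and Lemma 3.4. ∎

## 5. Recovering $A$ from $B$

We verify the criterion (Q5) by counting lengths. Let $e$ be as in (Q5).

**Lemma 5.1.** *Suppose that $K_0(B)\otimes\mathbb Q$ is spanned by indecomposable $B$-modules $Y$ such that*
$$\operatorname{pd}_BY\le1,\qquad\operatorname{Hom}_B(Y,B)=0,\qquad\tau_AY\in\operatorname{mod}B.\tag{5.1}$$
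*Then $r(I)=eI$.*

*Proof.* Write $\nu_A,\nu_B$ for the Nakayama functors. Take $Y$ as in (5.1), with minimal projective presentation $P_1\to P_0$ over $A$. Since $\operatorname{top}P_0=\operatorname{top}Y$ and $\operatorname{top}P_1\cong\operatorname{soc}\tau_AY$, both $P_j$ lie in $\operatorname{add}eA$. The functor $\nu_A$ preserves length, so the exact sequence
$$0\to\tau_AY\to\nu_AP_1\to\nu_AP_0\to\nu_AY\to0$$
gives $|P_0|-|P_1|=|Y|-|\tau_AY|$.

Put $\overline P_j=P_j/P_jI$. Applying $\operatorname{Hom}_A(B,-)$ to the first three terms, and using $\nu_BY=0$, gives an exact sequence
$$0\to\tau_AY\to\nu_B\overline P_1\to\nu_B\overline P_0\to0.$$
The presentation $\overline P_1\to\overline P_0$ of $Y$ is minimal, since otherwise $\tau_AY$ would be the sum of $\tau_BY\neq0$ and a nonzero injective $B$-module. As $\operatorname{pd}_BY\le1$, the map $\overline P_1\to\overline P_0$ is injective. Hence
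$$|\overline P_0|-|\overline P_1|=|Y|,\qquad|\nu_B\overline P_0|-|\nu_B\overline P_1|=-|\tau_AY|.$$

Since $B$ has finite global dimension, the formula
$$\lambda[\overline P]=|P|-|\overline P|-|\nu_B\overline P|\qquad(P\in\operatorname{add}eA)$$
defines a linear form on $K_0(B)$. We have shown that $\lambda[Y]=0$. By the spanning hypothesis, $\lambda=0$. Taking $P=eA$ gives $|eA|=2|B|$, so $|eI|=|B|$.

Finally, $r(I)$ is the largest left $B$-submodule of $A$, so it is isomorphic to $DB$. The composite $r(I)\to A\to B$ vanishes, because $\operatorname{Hom}_{B^{\mathrm{op}}}(DB,B)\cong\operatorname{Hom}_B(DB,B)=0$. Also $(1-e)r(I)=0$. Thus $r(I)\subseteq eI$, and the lengths agree. ∎

**Lemma 5.2.** *Suppose that $B=\operatorname{End}_H(T)$ is Euclidean, and identify $\operatorname{Gen}T$ with its image in $\operatorname{mod}B$. Then almost all indecomposable preinjective $H$-modules $Y$ satisfy (5.1).*

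*Proof.* Preinjective modules lie in $\operatorname{Gen}T$ and satisfy the first two conditions, by tilting theory. We first prove a claim.

*Claim. Fix $Z\in\operatorname{mod}A$. For almost all preinjective $Y$, every stably nonzero map $Y\to Z$ has a stably nonzero composite with some map $X\to Y$, where $X\in\bigcup_x\mathcal R_x$.*

Let $\mathbf P$ be an acyclic complex of projective $A$-modules whose module of $0$-cocycles is $Z$. Let $\mathbf J$ be the part of $\operatorname{Hom}_A(B,\mathbf P)$ in degrees $-1,0,1$. It is a bounded complex of injective $B$-modules. Naturally in $Y\in\operatorname{mod}B$,
$$\underline{\operatorname{Hom}}_A(Y,Z)=H^0\operatorname{Hom}_A(Y,\mathbf P)\cong\operatorname{Hom}_{D^b(B)}(Y,\mathbf J).$$
In $D^b(B)\simeq D^b(H)$, the object $\mathbf J$ is a sum of shifted $H$-modules. Thus there are $H$-modules $Z_0,Z_1$ such that, naturally in $Y\in\operatorname{Gen}T$,
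$$\underline{\operatorname{Hom}}_A(Y,Z)\cong\operatorname{Hom}_H(Y,Z_0)\oplus\operatorname{Ext}^1_H(Y,Z_1)\cong\operatorname{Hom}_H(Y,Z_0)\oplus D\operatorname{Hom}_H(\tau_H^{-1}Z_1,Y).$$
A nonzero element of the first summand is detected by a map $H\to Y$, and one of the second by a map $\tau_H^{-1}Z_1\to Y$. It therefore suffices to factor every map $N\to Y$ through a regular module in $\operatorname{Gen}T$, for each indecomposable summand $N$ of $H\oplus\tau_H^{-1}Z_1$.

- If $N$ is preinjective, then $\operatorname{Hom}(N,Y)=0$ for almost all $Y$.
- If $N$ is preprojective, the map factors through a tube of $H$ containing no summand of $T$. Such a tube lies in $\operatorname{Gen}T$.
- If $N$ is regular, take a universal extension $0\to N\to X\to T_{\mathrm{reg}}^s\to0$, where $T_{\mathrm{reg}}$ is the regular part of $T$. Then $X$ is regular and $\operatorname{Ext}^1(T,X)=0$. The map extends to $X$, because $\operatorname{Ext}^1(T,Y)=0$.

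This proves the claim.

Apply the claim to $Z=\tau_A^{-1}(A/\operatorname{rad}A)$, and take a module $Y$ for which its conclusion holds. Let $U\subseteq\tau_AY$ be the sum of the images of all maps from $\bigcup_x\Gamma_x$.

If $U\ne\tau_AY$, there is an epimorphism $s:\tau_AY\to S$ onto a simple module with $s(U)=0$. It is stably nonzero, so $\tau_A^{-1}s:Y\to\tau_A^{-1}S$ is stably nonzero. But it stably annihilates every map $v:X\to Y$ with $X\in\bigcup_x\mathcal R_x$, since $s\circ\tau_Av=0$. This contradicts the claim. Hence $U=\tau_AY$.

We have $Y\notin\Gamma_{x_0}$ and $\operatorname{Hom}(M,Y)\ne0$. By Lemma 4.1, neither $Y$ nor $\tau_AY$ lies in any $\Gamma_x$. By Lemma 4.3(1), $U$ is a $B$-module. ∎

**Theorem 5.3.** *If $A$ is loop-finite, then $A\cong\widehat B/(\psi\nu)$, where $B$ is Euclidean or tubular and $\psi$ is positive.*

*Proof.* In the Euclidean case, any cofinite set of indecomposable preinjective $H$-modules spans $K_0(H)\cong K_0(B)$. So Lemma 5.2 supplies the hypothesis of Lemma 5.1.

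In the tubular case, Lemma 3.3 shows that almost all tubes in $\bigcup_q\mathcal T^q$ are components of $\Gamma_A$. Choose two families $\mathcal T^q$ containing no exception. Their modules satisfy (5.1) and span $K_0(B)\otimes\mathbb Q$.

In both cases $r(I)=eI$. These spanning statements also show that each simple $B$-module is a composition factor of infinitely many indecomposable modules.

Suppose that $P=e_iA$ has top and socle isomorphic to the same simple $B$-module $S$. Since $P$ is projective and injective, the endomorphism $P\twoheadrightarrow S\hookrightarrow P$ factors through every module having $S$ as a composition factor. For each $m$, almost all indecomposable $Y$ satisfy $\operatorname{Hom}(P,Y)=\operatorname{rad}^m(P,Y)$. So this endomorphism lies in $\operatorname{rad}^\infty$, a contradiction. Now (Q5) applies. ∎

## 6. Cycles in the orbit algebras

Let $B$ be Euclidean or tubular. We recall the structure of $\operatorname{mod}\widehat B$ from [H, ANS, NS]; see [KSY, Section 6] and [K, Section 4] for the artin setting.

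There is an equivalence $\underline{\operatorname{mod}}\,\widehat B\simeq D^b(B)$ extending the inclusion of $\operatorname{mod}B$ at level $0$. The components of $\Gamma_{\widehat B}$ are generalized standard and are grouped into a totally ordered set of *layers*. A layer is a family of quasi-tubes or a single acyclic component. The two kinds alternate in the Euclidean case, and only the first occurs in the tubular case. Write $\ell(X)$ for the layer of $X$.

- The functor $\Omega^{-1}$ induces an order automorphism $q\mapsto q+1$, with $q<q+1$. The functor $\nu=\tau\Omega^{-2}$ induces $q\mapsto q+2$.
- If $\underline{\operatorname{Hom}}(X,Y)\ne0$, then $\ell(X)\le\ell(Y)$, with equality only if $X$ and $Y$ lie in the same component. By Serre duality, also $\ell(Y)\le\ell(X)+1$, with equality only if $Y$ lies in the component of $\Omega^{-1}X$.
- Automorphisms of $\widehat B$ preserve the order and the kind of layers, and commute with $\nu$ on objects. Rigid automorphisms fix every layer, and strictly positive ones raise every layer.
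- For $g=\psi\nu$ with $\psi$ positive and $A=\widehat B/(g)$, the push-down functor $F$ is dense, preserves almost split maps, and gives $\Gamma_A=\Gamma_{\widehat B}/(g)$. Moreover $\operatorname{Hom}_A(FX,FY)\cong\bigoplus_i\operatorname{Hom}(X,g^iY)$.

Since $F$ preserves almost split maps, the last isomorphism respects all powers of the radical. For an indecomposable projective $P$ we have $\operatorname{top}P\cong\operatorname{soc}\nu P$, so there is a nonzero map $P\to\nu P$.

**Lemma 6.1.** *Let $X\to Y$ be a nonzero map between indecomposable $\widehat B$-modules, and let $\Gamma$ be the component of $X$. Then $\ell(X)\le\ell(Y)\le\ell(X)+2$. If $\ell(Y)=\ell(X)$, then $Y\in\Gamma$. If $\ell(Y)=\ell(X)+2$, then $Y\in\nu\Gamma$, the component $\Gamma$ contains a projective module, and $X$ and $Y$ have a common composition factor in layer $\ell(X)+1$.*

*Proof.* Assume that the map is not invertible. Replace a projective $X$ by $X/\operatorname{soc}X$, and a projective $Y$ by $\operatorname{rad}Y$. For an indecomposable summand $Z$ of the image, both $X\twoheadrightarrow Z$ and $Z\hookrightarrow Y$ are stably nonzero. This gives the inequalities and the assertions about the component of $Y$.

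If $\ell(Y)=\ell(X)+2$, then $\ell(Z)=\ell(X)+1$. A simple quotient $S$ of $Z$ is also a quotient of $X$, so $\ell(Z)\le\ell(S)\le\ell(X)+1$. Hence $S$ lies in the component of $\Omega^{-1}X$. Therefore $\Omega S$, and with it the projective cover of $S$, lies in $\Gamma$. ∎

Call a sequence of nonzero maps $X_0\to\dots\to X_m\cong g^iX_0$ between indecomposable $\widehat B$-modules, with $i\ge1$, a *chain of length $m$*. A *component chain* is a sequence of components $\Gamma_0,\dots,\Gamma_m=g^i\Gamma_0$, with $i\ge1$ and $\operatorname{Hom}(\Gamma_{j-1},\Gamma_j)\ne0$ for all $j$.

A nonzero map between indecomposable $\widehat B$-modules lies in $\operatorname{rad}^\infty$ exactly when it raises the layer. Lifting and pushing down therefore give the following criterion.

**(∗)** *$\operatorname{mod}A$ has an infinite cycle of length at most $n$ if and only if there is a chain of length at most $n$. The quiver $\Sigma_A$ has a cycle of length at most $n$ if and only if there is a component chain of length at most $n$.*

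The trace argument in the next lemma replaces the computer calculation in [K, Section 3].

**Lemma 6.2.** *Let $\varphi$ be a rigid automorphism of $\widehat B$ fixing no object.*

1. *If $B$ is tubular, then $\varphi$ fixes no quasi-tube containing a projective module.*
2. *If $B$ is Euclidean and $\varphi$ fixes no such quasi-tube, then $B$ is as in (c).*

*Proof.* Write $B$ as a branch extension of the tame concealed algebra $C$ supporting its preprojective component. Then $\varphi$ restricts to automorphisms of $B$ and $C$. It acts on the component $\mathbb Z\Delta$ of $D^b(C)$ containing the projective modules. This action has finite order, since it commutes with $\tau$, there are finitely many $\tau$-orbits, and a power of $\varphi$ fixes a vertex.

Suppose that $\Delta$ is a valued tree. Then $\varphi$ fixes a $\tau$-orbit or exchanges two adjacent orbits. In the second case, an arrow $X\to Y$ with $\varphi X=\tau^aY$ gives $\varphi^2X=\tau^{2a-1}X$, contradicting finite order. In the first case, $\varphi$ fixes a vertex $X$ and preserves the section with unique source $X$. That section is a basis of $K_0(C)$, so $\varphi$ has positive trace on $K_0(C)$. But its trace in the basis of projective modules is zero.

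Thus $\Delta$ is a cycle. A concealed algebra of this type is hereditary, so the quiver of $C$ is a cycle, say with $p$ clockwise and $q$ anticlockwise arrows. A reflection without fixed vertices would reverse an arrow. Hence $\varphi$ is a nontrivial rotation. It follows that $p,q\ge2$ and that $\varphi$ fixes each of the two nonhomogeneous tubes of $C$, whose ranks are $p$ and $q$.

A homogeneous tube carries at most one branch. If it carries one, it is not fixed by $\varphi$, since otherwise the root of that branch would be fixed. There are therefore two possibilities.

- All branches are attached to the two nonhomogeneous tubes. Then, up to a scalar, $B$ has the Cartan matrix of a tilted algebra of type $\widetilde{\mathbb A}$ [R, 4.9]. So $B$ is Euclidean.
- At least two homogeneous tubes carry branches. Then $B$ has at least four weights. By (Q4), it is tubular with weights $(2,2,2,2)$.

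(1) Here the second possibility holds. The Coxeter transformation has finite order and eigenvalues $\pm1$, so it is an involution. The mouth objects of a tube have distinct classes, so every quasi-tube has rank at most two.

Suppose that $\varphi$ fixes the quasi-tube of a projective module $P$. Then it also fixes that of $S=\operatorname{top}P$. Since $\varphi S\not\cong S$, we get $\varphi S\cong\tau S$ and $\tau^2S\cong S$. Thus $S$ and $\tau S$ are simple modules of the same level, with nonsplit extensions in both directions. This contradicts the acyclicity of the quiver of $B$.

(2) Here the first possibility holds. Let $\mathcal T$ be either nonhomogeneous tube of $C$, and let $\Gamma$ be the quasi-tube of $\widehat B$ containing it. The automorphism $\varphi$ fixes $\Gamma$ and the quasi-tube containing $\Omega\mathcal T$. So neither contains a projective module.

For $\Gamma$, this gives $\Gamma=\mathcal T$ as in Lemma 3.3. Hence $\mathcal T$ carries no branch, and $B=C$. For the other quasi-tube, it shows that $\mathcal T$ contains no simple module. A vertex that is neither a sink nor a source would give a simple module in one of the two tubes. So the orientation alternates. ∎

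### Proof of the Main Theorem

**Necessity in (II).** Suppose that there is no infinite cycle of length at most $n$. By Theorem 5.3, $A\cong\widehat B/(g)$ with $g=\psi\nu$ and $\psi$ positive. Put $\varphi=g\nu^{-n}$.

Suppose that $\varphi$ is not positive. Then $g(e_{0,i})=e_{m,j}$ for some $i,j$ and some $m$ with $1\le m\le n-1$. We claim that $i$ can be chosen so that the simple $B$-modules $S_i,S_j$ are composition factors of one indecomposable $B$-module $Y$.

For tubular $B$, take $Y$ sincere. For Euclidean $B$, take $Y$ on the mouth of a homogeneous stable tube. The $B$-modules lie in the four layers of the interval $(\ell(Y)-1,\ell(Y)+1]$. Hence the level of a simple $\widehat B$-module is a nondecreasing function of its layer. We may therefore take $S_i$ to be a simple preprojective module, since it lies in the lowest of these four layers. Then $S_i$ and $S_j$ both lie in acyclic layers. They have nonzero defect in $D^b(H)$, so each has a nonzero map to or from $Y$. This proves the claim.

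Writing $P_{s,j}$ for the projective module at $e_{s,j}$, we obtain a chain
$$Y\to P_{1,j}\to\dots\to P_{m,j}\to gY$$
of length $m+1\le n$, contradicting (∗). So $\varphi$ is positive. If it is strictly positive, we are in case (a).

Suppose that $\varphi$ is rigid. It fixes no indecomposable projective $P$, since otherwise $P\to\nu P\to\dots\to\nu^nP=gP$ would be a chain.

Nor does it fix a quasi-tube $\Gamma$ containing a projective $P$. Indeed, put $P'=\varphi^{-1}P\in\Gamma$. Choose $X$ on both the ray starting at $P/\operatorname{soc}P$ and the coray ending at $\operatorname{rad}P'$. The modules $\operatorname{top}P$ and $\operatorname{soc}P'$ lie in other layers. So Lemma 3.1(1), whose proof applies to $\widehat B$, gives nonzero maps $X\to\operatorname{top}P$ and $\operatorname{soc}P'\to X$. Since $g(\operatorname{soc}P')\cong\operatorname{top}\nu^{n-1}P$, we obtain the chain
$$X\to\nu P\to\dots\to\nu^{n-1}P\to gX$$
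of length $n$. For $n=1$ it is the single composite $X\to\operatorname{top}P\to gX$. This again contradicts (∗).

Thus we are in case (b) if $B$ is tubular, and in case (c), by Lemma 6.2(2), if $B$ is Euclidean.

**Kinds (a) and (b) satisfy both conditions.** Put $g=\varphi\nu^n$. By (∗), it suffices to exclude component chains of length at most $n$. By Lemma 6.1, each step raises the layer by at most $2$.

In case (a), $\ell(gX)>\ell(X)+2n$ for all $X$, so there is no such chain. In case (b), such a chain must have $i=1$ and $m=n$, with every step raising the layer by exactly $2$. Then $\Gamma_0$ contains a projective module and $g\Gamma_0=\nu^n\Gamma_0$. So $\varphi$ fixes $\nu^n\Gamma_0$, contradicting Lemma 6.2(1).

**Kind (c) satisfies the condition in (II).** Give the sinks at level $m$ degree $2m$, and the sources degree $2m+1$. Each indecomposable projective $\widehat B$-module has Loewy length three, with its top, middle and socle in three consecutive degrees. Every nonprojective indecomposable is killed by the square of the radical, so it is supported in at most two consecutive degrees. Simple modules of equal degree lie in the same acyclic layer, and raising the degree by one raises the layer by one.

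As in case (b), a chain of length at most $n$ must have $n$ steps, each raising the layer by $2$, and must end at $gX_0$. Extend it periodically using $g$. By Lemma 6.1, every $X_j$ has composition factors in layers $\ell(X_j)-1$ and $\ell(X_j)+1$. Hence every $X_j$ is projective.

The common composition factor of $X_j$ and $X_{j+1}$ is then the top of the first and the socle of the second. So $X_{j+1}\cong\nu X_j$. It follows that $\varphi$ fixes the projective module $\nu^nX_0$, a contradiction.

**Necessity in (I).** An infinite cycle of length at most $n$ gives a cycle of length at most $n$ in $\Sigma_A$. By (II), it therefore remains to exclude kind (c). In that case each indecomposable projective lies in an acyclic component $\Gamma$. This component is a whole layer, so $\varphi$ fixes it. Then $\Gamma,\nu\Gamma,\dots,\nu^n\Gamma=g\Gamma$ is a component chain of length $n$. ∎

## 7. Examples

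**Kind (c).** Let $B$ be the path algebra of the alternately oriented square, and let $\varphi$ be induced by the half-turn. Then $\widehat B/(\varphi\nu)$ is loop-finite, but its acyclic components are not generalized standard. So the conditions in (I) and (II) differ.

**Kind (b).** Take the quiver with arrows
$$\alpha:3\to1,\quad\sigma:3\to2,\quad\gamma:4\to1,\quad\beta:4\to2,$$
$$\zeta:5\to3,\quad\eta:5\to4,\quad\mu:6\to3,\quad\omega:6\to4.$$
For $z\ne0,1$, the relations
$$\zeta\alpha=\eta\gamma,\qquad\mu\alpha=\omega\gamma,\qquad\zeta\sigma=\eta\beta,\qquad\mu\sigma=z\,\omega\beta$$
define a tubular algebra $B(z)$. The exceptional algebra listed in [K] is $B(-1)$.

Now take $z\in\mathbb C$ with $z\bar z=1$ and $z\ne1$, and regard the complex algebra $B(z)$ as a real algebra. The conjugate-linear substitution
$$\alpha\mapsto\beta,\quad\beta\mapsto z\alpha,\quad\gamma\leftrightarrow\sigma,\quad\mu\leftrightarrow\eta,\quad\omega\mapsto\zeta,\quad\zeta\mapsto z\omega$$
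preserves the ideal of relations and fixes no vertex. It induces a rigid automorphism of $\widehat{B(z)}$ as in (b). Over $\mathbb R$, kind (b) therefore includes pairs $(B,\varphi)$ not listed in [K].
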